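\documentclass[12pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Two-Stage Group Testing:\\ a short proof of the sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEcompsoctitleabstractindextext{%
\begin{abstract}
Consider $N$ items which are defective independently with probability $p$,
and let $\overline T(N,p)$ be the least mean number of tests with which a
two-stage algorithm finds all the defectives without error. M\'ezard and
Toninelli proved that $\overline T(N,p)/(Np|\log p|)$ tends to
$1/(\log 2)^2$, both when $p\to0$ after $N\to\infty$ and when
$p=N^{-\beta}$ with $0<\beta<1/2$. We give a short and self-contained proof.
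For the lower bound we add the pools one at a time and follow a single
product. For the upper bound we use $x(1-x)\le1/4$ and the generating
function of the binomial law. No correlation theorem, concentration estimate
or counting of loops is needed. The two bounds hold for every $N$ and $p$,
and they give the same limit for all $\beta<1$.
\end{abstract}
\begin{IEEEkeywords}
Group testing, two-stage algorithms, pooling designs
\end{IEEEkeywords}}

\maketitle
\IEEEdisplaynotcompsoctitleabstractindextext

\section{Introduction}

In {\sl Group Testing} one looks for the {\sl defective} members of a large
set of items. A test is applied to a subset, called a {\sl pool}, and reveals
only whether some member of the pool is defective. The question goes back to
Dorfman's scheme for screening blood samples \cite{Dorfman}. Its later uses in
biology, communications and computer science are surveyed in \cite{survey}.
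Throughout this paper the tests are noiseless.

Versions of the problem differ in what is assumed about the defectives and in
how the tests are scheduled. In the {\sl probabilistic} version the defective
set is random and the cost is the mean number of tests. In a {\sl two-stage}
algorithm a first family of pools, fixed in advance, is tested in parallel,
and every item whose status is still in doubt is then tested alone
\cite{Knill,Berger}. For independent and rare defectives, the optimal cost of
such algorithms was found to leading order by M\'ezard and Toninelli
\cite{MT}. Our purpose is to derive their result from a few elementary
inequalities. The next section gives the statements and explains what is taken
from earlier work.

\section{Notation and results}
\label{results}

Each of the items $1,\dots,N$ belongs to the defective set $\cD$
independently with probability $p\in(0,1)$, and $q:=1-p$. A first stage is a
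list of $M$ pools. A pool is {\sl positive} if it meets $\cD$ and
{\sl negative} otherwise. As in \cite{MT}, an item is\\
(a) a {\sl sure zero} if it lies in a negative pool;\\
(b) a {\sl sure one} if it lies in a positive pool whose other members are
all sure zeros.\\
Let $\cU_0$ be the set of non-defectives which are not sure zeros, and $\cU_1$
the set of defectives which are not sure ones. These are the items tested in
the second stage, so the mean number of tests is
\begin{equation*}
T:=M+\E|\cU_0|+\E|\cU_1|.
\end{equation*}
The minimum of $T$ over all first stages is denoted by $\overline T(N,p)$.
(Requiring $1\le M\le N$, as in \cite{MT}, does not change it, because $N$
singleton pools give $T=N$.)

An item which lies in no negative pool will be called a {\sl candidate}. The
set $\cC$ of candidates is the disjoint union of $\cD$ and $\cU_0$, and
$\cU_1\subseteq\cD$. Hence
\begin{equation}
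\label{sandwich}
M+\E|\cC|-Np\;\le\;T\;\le\;M+\E|\cU_0|+Np.
\end{equation}

For $\beta>0$, the symbol $\lim_{N\to\infty|\beta}$ means $N\to\infty$ with
$p=N^{-\beta}$. For $\beta=0$ it means $\lim_{p\to0}\lim_{N\to\infty}$.
Logarithms are natural, and we set
\begin{equation*}
\kappa:=(\log 2)^2,\qquad L:=\left\lceil\frac{|\log p|}{\log 2}\right\rceil ,
\end{equation*}
so that $L\ge1$ and $2^{-L}\le p$. We shall prove the following.

\vspace{0.2cm}
\begin{theorem}
\label{main}
For every $\beta\in[0,1)$,
\begin{equation*}
\lim_{N\to\infty|\beta}\frac{\overline T(N,p)}{Np|\log p|}
=\frac1{(\log 2)^2}.
\end{equation*}
\end{theorem}
\vspace{0.2cm}

The case $\beta\in[0,1/2)$ is the main theorem of \cite{MT}. We obtain
Theorem~\ref{main} from two bounds which involve no limit.

\vspace{0.2cm}
\begin{theorem}
\label{thlower}
For all $N$ and $p$,
\begin{equation*}
\overline T(N,p)\ge\frac{Np|\log p|}{\kappa}-Np.
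\end{equation*}
\end{theorem}

\vspace{0.2cm}
\begin{theorem}
\label{thupper}
For all $N$ and $p$,
\begin{equation*}
\overline T(N,p)\le\frac{Np|\log p|}{\kappa}+4Np+L(L+1).
\end{equation*}
\end{theorem}
\vspace{0.2cm}

The order $Np|\log p|$ was established by Berger and Levenshtein
\cite{Berger}. In \cite{MT} the sharp lower bound comes from the FKG
inequality \cite{FKG}, followed by a linear program over the degree profiles
of the items and two further minimizations. The sharp upper bound comes either
from the regular graphs of girth at least $6$ of Lu and Moura \cite{LuMoura},
or from random graphs whose loops of length $4$ are counted. Both
constructions are used only for $\beta<1/2$, and for $\beta\in[1/2,1)$ the
upper constant in \cite{MT} is $e$.

The simplest earlier treatment known to us, and the closest to ours, is that
of Aldridge \cite{AldridgeTwo}, which concerns fixed $p$ and then $p\to0$. His
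lower bound applies the FKG inequality to the candidates, averages over the
items, and optimizes over the pool size and the number of pools. His upper
bound uses layers of random pools. It is computed for a fixed number of
defectives and transferred to independent defectives by concentration. A
related random design is analyzed for sparse defectives in \cite{JAS}.

We keep three ideas from this line of work: counting candidates
\cite{AldridgeTwo}, summing the logarithms of their probabilities
\cite{AldridgeOne,AldridgeTwo}, and the layered design, which is also known as
a partitioned Bloom filter \cite{Almeida}. The simplifications are the
following.

(i) In the lower bound the pools are added one at a time. The only positive
correlation then needed is a special case of Harris's inequality
\cite{Harris}, which we check directly in three sentences. One use of
$\log z\le z/e$ replaces both the averaging and the optimization over $M$.

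(ii) In the upper bound, $1-x\le1/(4x)$ turns the failure probability into a
pure exponential in $|\cD|$, whose mean is known exactly. There is thus no
splitting into typical and atypical values of $|\cD|$, no change of prior and
no auxiliary parameter, and one computation serves for all $\beta$. We have not
seen this step used before for this problem. The range $\beta\in[1/2,1)$ could
also be reached by adding a Chernoff bound to the calculation of
\cite{AldridgeTwo}; here it requires no additional work.

Optimal first stages are also constructed explicitly in \cite{MT} for
$\beta<1/2$. Although Theorem~\ref{main} does not depend on it, we record that
this too can be done in a few lines.

\vspace{0.2cm}
\begin{theorem}
\label{thexplicit}
Let $k:=1+\lfloor\log2/|\log q|\rfloor$ and
$n:=\max(\lceil N/k\rceil,kL)$. The deterministic first stage of
Section~\ref{explicit} has $T\le Ln+2Np$, and for $\beta\in[0,1/2)$
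\begin{equation*}
\lim_{N\to\infty|\beta}\frac{Ln+2Np}{Np|\log p|}=\frac1{(\log2)^2}.
\end{equation*}
\end{theorem}
\vspace{0.2cm}

The paper is organized as follows. Section~\ref{lower} proves
Theorem~\ref{thlower}. Section~\ref{upper} proves Theorem~\ref{thupper} and
deduces Theorem~\ref{main}. Section~\ref{explicit} proves
Theorem~\ref{thexplicit}.

\section{Lower bound on $\overline T(N,p)$}
\label{lower}

Given a first stage, let $\pi_i$ be the probability that item $i$ is a
candidate. Note that $\pi_i\ge p>0$. We use two facts, which are proved after
the theorem.

\vspace{0.2cm}
\begin{Lemma}
\label{product}
For any $M$ pools,
\begin{equation*}
\prod_{i=1}^N\pi_i\ge e^{-\kappa M/p}.
\end{equation*}
\end{Lemma}

\vspace{0.2cm}
\begin{claim}
\label{calculus}
If $0<x<1$, then $\log x\,\log(1-x)\le\kappa$.
\end{claim}
\vspace{0.2cm}

\begin{IEEEproof}[Proof of Theorem \ref{thlower}]
Since $1/e<\kappa$, we have $\log z\le z/e\le\kappa z$ for all $z>0$. Take
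$z=\pi_i/p$, sum over $i$ and apply Lemma~\ref{product}:
\begin{equation*}
N|\log p|-\frac{\kappa M}{p}\le\sum_{i=1}^N\log\frac{\pi_i}{p}
\le\frac{\kappa}{p}\,\E|\cC|.
\end{equation*}
Thus $M+\E|\cC|\ge Np|\log p|/\kappa$, and the theorem follows from
\eqref{sandwich}.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{product} and Claim \ref{calculus}}

\begin{IEEEproof}[Proof of Lemma \ref{product}]
With no pools the product equals $1$, and an empty pool does not affect it.
Add a pool $\cQ$ of size $d\ge1$, and let $x:=q^d$ be the probability that
$\cQ$ is negative. For $i\notin\cQ$, $\pi_i$ does not change.

An item $i\in\cQ$ ceases to be a candidate exactly when $\cQ$ is negative and
every earlier pool containing $i$ meets $\cD\setminus\cQ$. These two events
are independent, since they depend on disjoint sets of items. The first has
probability $x$ and the second at most the old value of $\pi_i$, so $\pi_i$ is
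multiplied by at least $1-x$.

The product is therefore multiplied by at least
\begin{equation*}
(1-x)^d=\exp\left(-\frac{\log x\,\log(1-x)}{|\log q|}\right)
\ge e^{-\kappa/p},
\end{equation*}
where we used $d=\log x/\log q$, Claim~\ref{calculus} and $|\log q|\ge p$.
\end{IEEEproof}

\vspace{0.2cm}

\begin{IEEEproof}[Proof of Claim \ref{calculus}]
The derivative of $\log x\,\log(1-x)$ is
\begin{equation*}
\frac{\log(1-x)}{x}-\frac{\log x}{1-x}
=\sum_{j\ge1}\frac{(1-x)^{j}-x^{j}}{j+1}.
\end{equation*}
It has the sign of $1-2x$, so the maximum is at $x=1/2$.
\end{IEEEproof}

\section{Upper bound on $\overline T(N,p)$ via random partitions}
\label{upper}

We first show how Theorem~\ref{thupper} completes the proof of the main
result.

\vspace{0.2cm}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
By Theorems~\ref{thlower} and~\ref{thupper},
\begin{equation*}
\left|\frac{\overline T(N,p)}{Np|\log p|}-\frac1\kappa\right|
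\le\frac{4}{|\log p|}+\frac{L(L+1)}{Np|\log p|}.
\end{equation*}
If $0<\beta<1$, then $L=O(\log N)$ and $Np=N^{1-\beta}$, so both terms on the
right tend to zero. If $\beta=0$, the second term vanishes as $N\to\infty$ and
the first as $p\to0$. The inner limit exists in this case because
$\overline T(N,p)$ is subadditive in $N$ (treat two groups of items
separately), so that $\overline T(N,p)/N$ converges.
\end{IEEEproof}

\vspace{0.2cm}

\begin{IEEEproof}[Proof of Theorem \ref{thupper}]
Set
\begin{equation*}
m:=L+\lceil Np/\log2\rceil,\qquad y:=1-1/m.
\end{equation*}
Take $L$ layers of $m$ pools each. In every layer each item joins one pool
uniformly at random, all these choices being independent of one another and of
$\cD$. Expectations now include the choice of the pools.

Condition on $\cD$ and let $K:=|\cD|$. In each layer the pool of a given
non-defective item is negative with probability $y^K$, independently of the
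other layers. Since $1-x\le1/(4x)$ for $x>0$, this item belongs to $\cU_0$
with probability
\begin{equation*}
(1-y^K)^L\le4^{-L}y^{-LK}.
\end{equation*}
Bernoulli's inequality $y^L\ge1-L/m$ gives
\begin{equation*}
y^{-L}-1\le\frac{L}{m-L}\le\frac{L\log2}{Np}.
\end{equation*}
As $K$ is binomial, it follows that
\begin{equation*}
\E\,y^{-LK}=\bigl(1+p(y^{-L}-1)\bigr)^N\le e^{L\log 2}=2^L .
\end{equation*}
Hence $\E|\cU_0|\le N2^{-L}\le Np$, and at least one choice of the pools
satisfies the same bound. For this choice \eqref{sandwich} gives
$T\le Lm+2Np$. Finally,
\begin{equation*}
Lm\le L(L+1)+\left(\frac{|\log p|}{\log2}+1\right)\frac{Np}{\log2},
\end{equation*}
and $2+1/\log2<4$.
\end{IEEEproof}

\section{Optimal pools for $\beta\in[0,1/2)$ via lines in a grid}
\label{explicit}

Lines of distinct slopes are a classical source of pooling designs
\cite{Thierry,SchumacherTaufer}, usually with a prime or prime power as the
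side of the grid. In a long thin grid no arithmetic condition is needed.

Let $k$ and $n$ be as in Theorem~\ref{thexplicit}. Since $kn\ge N$, we can
label the items by distinct pairs $(u,v)$ with $u\in\{0,\dots,k-1\}$ and
$v\in\mathbb Z/n\mathbb Z$. For each slope $s\in\{0,\dots,L-1\}$ and each
$b\in\mathbb Z/n\mathbb Z$, form the pool of the items with
$v+su\equiv b\pmod n$. There are $Ln$ pools, each of size at most $k$, and
every item lies in $L$ of them.

\vspace{0.2cm}

\begin{IEEEproof}[Proof of Theorem \ref{thexplicit}]
Suppose that $(u,v)$ and $(u',v')$ share two pools, of slopes $s\ne s'$. Then
$n$ divides $(s-s')(u-u')$, whose absolute value is less than $kL\le n$. So
$u=u'$, and then $v=v'$. Thus any two pools through an item meet only in that
item. Given that the item is not defective, its $L$ pools are positive
independently, each with probability at most $1-q^{k-1}\le1/2$. Therefore
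$\E|\cU_0|\le N2^{-L}\le Np$, and \eqref{sandwich} gives $T\le Ln+2Np$.

As $p\to0$ we have $k\sim\log2/p$ and $L\sim|\log p|/\log2$. For $\beta<1/2$,
$k^2L/N$ tends to zero, so $n\sim N/k$. The stated limit follows.
\end{IEEEproof}

\end{document}
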